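\documentclass{amsart}
\usepackage{amssymb,amsthm}

\title[Definably generated abelian groups]{Definably generated connected abelian groups cover definable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\begin{abstract}
Let $G$ be a definably generated connected abelian group in an o-minimal
expansion of a field. Berarducci, Edmundo and Mamino showed that $G$ covers a
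definable group exactly when the convex hull of each definable subset of $G$
lies in a definable set. We give a short proof, which shows that both
conditions always hold. This establishes a conjecture of Eleftheriou and
Peterzil for expansions of fields. The proof rests on Brouwer's fixed point
theorem and a counting argument. It uses neither homology nor $G^{00}$, and it
takes place in the given model.
\end{abstract}

\maketitle

\section{Introduction}

Fix an o-minimal expansion $M$ of an ordered field. Several constructions on
groups definable in $M$ lead to groups which are only \emph{locally
definable}, that is, given as countable unions of definable sets. One is the
universal cover. Another is the subgroup generated by a definable set. For
example $[-1,1]$ generates the subgroup $\bigcup_n[-n,n]$ of $(M,+)$, and this
group covers the definable group $[0,1)$ with addition modulo $1$. Eleftheriou
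and Peterzil proposed that the example is typical.

\begin{conjecture}[\cite{EP12,EP13}]\label{conj}
Every definably generated connected abelian group covers a definable group.
\end{conjecture}

They showed that such a group covers a definable group if and only if it has a
definable generic subset \cite[Theorem~3.9]{EP12}, and they settled the case
of subgroups of $(M^n,+)$ in \cite{EP13}. With Baro they treated
semialgebraically generated subgroups of semialgebraic groups, and recast the
problem in terms of approximate subgroups \cite{BEP}. The general case is
recorded as open in \cite[Section~5]{BMM}.

The main theorem of Berarducci, Edmundo and Mamino \cite[Theorem~5.6]{BEM}
states that the conclusion of the conjecture is equivalent to each of two
convexity conditions, and that all three are invariant under elementary
extensions. To obtain a cover from convexity, they bound the rank of discrete
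subgroups by means of universal covers, the Hurewicz theorem and the Hopf
algebra $H_*(G)$, and then produce discrete cyclic subgroups by realizing
types. For the converse they use the theorem of \cite{EP12} that $G/G^{00}$ is
a Lie group. Both directions need a saturated model, so a further argument is
required to return to $M$.

It turns out to be easier to prove the three conditions than to compare them.

\begin{Theorem}[see Theorem~\ref{main}]
Every definably generated connected abelian group covers a definable group, is
divisible, and has definably bounded convex hulls.
\end{Theorem}

The new step is in Section~\ref{generic}. The sum of $d+1$ paths in a group of
dimension $d$ is a map from a $(d+1)$-cube, so it must identify two points on
opposite faces. This gives an approximate relation among any $d+1$ elements of
the group, and by counting these relations we obtain a generic set. In
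Section~\ref{discrete} we write $G$ as the sum of a definable set and a
subgroup with as few generators as possible, and we check that this subgroup
is discrete. The theorem follows in Section~\ref{convexity}.
Section~\ref{further}, which is not needed for the proof, deals with groups
that are not definably generated. The results that we quote are stated in
Section~\ref{background}.

Several ingredients have earlier sources. Lemma~\ref{cube} is the definable
version of a classical fact of dimension theory, due to Lebesgue and Brouwer
(see \cite{HW}). Sums of loops were used in \cite{BMO} to map tori into
definable groups, and the idea of controlling sums by a topological argument on
paths was suggested by \cite{Bur}. Covering by a maximal separated set is the
method of Ruzsa's covering lemma (see \cite{TV}). The descent in
Proposition~\ref{lattice} adapts the proof of the one-dimensional case of
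Schreiber's theorem given in \cite{Fish}. The definable quotient is built as
in \cite[Lemma~2.1]{EP12}, and divisibility is deduced from the compatibility
of $nG$ as in \cite[Proposition~3.5]{EP12}.

\section{Locally definable groups}\label{background}

We follow the conventions of \cite{BEM}. Parameters are allowed, and $M$ need
not be saturated. A \emph{locally definable group} is a group presented as an
increasing union $G=\bigcup_{i\in\N}G_i$ of definable sets, such that the group
operations restricted to each $G_i$ are definable and take values in some
$G_j$. A \emph{definable subset} of $G$ is required to lie in some $G_i$, and
so is the image of a definable map into $G$. We put $\dim G=\max_i\dim G_i$.
All our groups are abelian and written additively.

We call $G$ \emph{definably generated} if some definable subset generates it
as an abstract group. It \emph{covers} a definable group $H$ if
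$\dim H=\dim G$ and there is a surjective homomorphism $G\to H$ which is
definable on each definable subset. A subset of $G$ is \emph{compatible} if it
meets each definable subset in a definable set.

\begin{fact}\label{topology}
A locally definable group $G$ has a natural Hausdorff group topology, the
t-topology. It is given by definable charts onto open subsets of $M^{\dim G}$,
finitely many of which cover any given definable subset
\cite[Theorem~3.9]{BaO}. Each definable subset of $G$ is thus a regular
definable space, so it is definably homeomorphic to a subset of some $M^N$
with the Euclidean topology \cite[Chapter~10, (1.8)]{vdD}.
\end{fact}

We always use this topology. By cell decomposition, a definable subset of $G$
has finitely many definably connected components, and these are definably path
connected. The group is \emph{connected} if $\emptyset$ and $G$ are its only
compatible clopen subsets, or equivalently if any two of its points are joined
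by a definable path \cite{BaO}.

Apart from the basic theory in \cite{vdD}, we need two more facts. The first is
Brouwer's theorem \cite{BeO}, which has an elementary proof from Sperner's
lemma \cite{Wong}. The second, from \cite{Str}, is used only for divisibility.

\begin{fact}\label{brouwer}
Every definable continuous map from the cube $[0,1]^k\subseteq M^k$ to itself
has a fixed point.
\end{fact}

\begin{fact}\label{torsion}
For each $n\geq1$, the $n$-torsion subgroup of a definable abelian group is
finite.
\end{fact}

\begin{notation}
For $X\subseteq G$ put $nX=\{nx\mid x\in X\}$, and let $\Sigma_nX$ be the sum
$X+\dots+X$ of $n$ copies of $X$, with $\Sigma_0X=\{0\}$. We call $X$
\emph{symmetric} if $0\in X$ and $X=-X$.
\end{notation}

\section{Generic sets}\label{generic}

The next theorem says that $\Sigma_{4d}X$ is generic in the group
$\bigcup_n\Sigma_nX$.

\begin{theorem}\label{growth}
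Let $G$ be a locally definable abelian group of dimension $d$, and let
$X\subseteq G$ be definable, symmetric and definably connected. For every
$n\geq1$, finitely many translates of $\Sigma_{4d}X$ cover $\Sigma_nX$.
\end{theorem}

The dimension enters through the following lemma.

\begin{lemma}\label{cube}
Let $k>\dim G$ and let $\varphi\colon[0,1]^k\to G$ be definable and continuous.
Then there are an index $i$ and points $s,t\in[0,1]^k$ with $s_i=0$, $t_i=1$
and $\varphi(s)=\varphi(t)$.
\end{lemma}

\begin{proof}
By Fact~\ref{topology} we may regard the image $Z$ of $\varphi$ as a subspace
of $M^N$. The images $A_i$ and $B_i$ of the faces $t_i=0$ and $t_i=1$ are
closed, since the faces are closed and bounded. Suppose that
$A_i\cap B_i=\emptyset$ for all $i$. Then
\[
u_i(z)=\frac{\dist(z,A_i)}{\dist(z,A_i)+\dist(z,B_i)}
\]
gives a definable continuous map $u\colon Z\to[0,1]^k$, with $u_i=0$ on $A_i$
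and $u_i=1$ on $B_i$.

Let $c\in(0,1)^k$, and let $\rho\colon M^k\to[0,1]^k$ truncate each coordinate
to $[0,1]$. By Fact~\ref{brouwer} there is $t\in[0,1]^k$ with
\[
t=\rho\bigl(t+c-u(\varphi(t))\bigr).
\]
If $t_i$ were $0$ or $1$, the $i$-th coordinate on the right would be
$c_i\neq t_i$. So $t\in(0,1)^k$, no truncation takes place, and
$u(\varphi(t))=c$. Hence $u(Z)\supseteq(0,1)^k$, which is impossible because
$\dim Z<k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
For each $a\in\Sigma_nX$ fix an expression $a=x_1+\dots+x_n$ with $x_j\in X$,
and let $P_a=\{x_1+\dots+x_j\mid 0\leq j<n\}$. Join $0$ to each $x_j$ by a
definable path in $X$. Translating and concatenating these paths, we get a
definable path
\[
\gamma_a\colon[0,1]\to P_a+X,\qquad \gamma_a(0)=0,\quad\gamma_a(1)=a.
\]
For $T\subseteq\Sigma_nX$ with $|T|=d$ put
\[
W_T=\Sigma_{2d}X+\sum_{b\in T}(P_b-P_b).
\]
This is a union of at most $n^{2d}$ translates of $\Sigma_{2d}X$.

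\smallskip
\noindent\textbf{Claim.} Every subset $\{a_1,\dots,a_{d+1}\}$ of $\Sigma_nX$ of
size $d+1$ has the form $T\cup\{a\}$ with $|T|=d$ and $a\in W_T$.
\smallskip

Indeed, apply Lemma~\ref{cube} to $\varphi(t)=\sum_j\gamma_{a_j}(t_j)$. As
$s_i=0$ and $t_i=1$, the equation $\varphi(s)=\varphi(t)$ reads
\begin{equation}\label{relation}
a_i=\sum_{j\neq i}\bigl(\gamma_{a_j}(s_j)-\gamma_{a_j}(t_j)\bigr).
\end{equation}
The right side lies in $W_T$ for $T=\{a_j\mid j\neq i\}$, which proves the
claim.

Call $A\subseteq\Sigma_nX$ \emph{separated} if $a-b\notin\Sigma_{4d}X$ for all
distinct $a,b\in A$. Let $A$ be separated, of finite size $m>d$. A translate of
$\Sigma_{2d}X$ contains at most one point of $A$, so $|A\cap W_T|\leq n^{2d}$
for every $T$. Counting the $(d+1)$-element subsets of $A$ by means of the
claim, we get
\[
\binom{m}{d+1}\leq n^{2d}\binom{m}{d},
\qquad\text{that is,}\qquad m\leq d+(d+1)n^{2d}.
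\]
So there is a finite maximal separated set $A$. By maximality
$\Sigma_nX\subseteq A+\Sigma_{4d}X$.
\end{proof}

\begin{corollary}\label{approx}
Let $G$ be a locally definable connected abelian group. Every definable
$B\subseteq G$ lies in a definable symmetric set $Y$ such that
$Y+Y\subseteq F+Y$ for some finite $F\subseteq G$.
\end{corollary}

\begin{proof}
Add to $B\cup\{0\}$ a definable path from $0$ to each definably connected
component of $B$, and let $X$ be the union of the resulting set and its
negative. Put $Y=\Sigma_{4d+1}X$, where $d=\dim G$, and apply
Theorem~\ref{growth} with $n=8d+2$.
\end{proof}

\section{Discrete subgroups}\label{discrete}

In this section $G$ is a definably generated connected abelian group. Let
$\|\cdot\|$ be the maximum norm on $\Z^r$. Given a homomorphism
$\lambda\colon\Z^r\to G$ and $c\in\N$, we write $\Lambda$ for the image of
$\lambda$ and $\Lambda_c$ for the finite set $\{\lambda(v)\mid\|v\|\leq c\}$.

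\begin{proposition}\label{lattice}
There are $r\in\N$, a homomorphism $\lambda\colon\Z^r\to G$ and a definable
$K\subseteq G$ such that $G=\Lambda+K$ and $\lambda^{-1}(B)$ is finite for
every definable $B\subseteq G$.
\end{proposition}

\begin{proof}
Applying Corollary~\ref{approx} to a definable generating set, we get
$G=\bigcup_n\Sigma_nY=\langle F\rangle+Y$ with $F$ finite and $Y$ definable. So
there are $r,\lambda,K$ with $G=\Lambda+K$. Choose them with $r$ as small as
possible.

Given a definable $B$, let $Y$ and $F$ now be given by Corollary~\ref{approx}
for $B\cup K$, and put $L=Y+Y$. Then $G=\Lambda+L$. The finite set $F+F$ lies in
$\Lambda_c+K$ for some $c$, so
\begin{equation}\label{step}
Y+L\subseteq F+F+Y\subseteq\Lambda_c+L.
\end{equation}
It is enough to show that $\lambda(w)\in Y$ implies $\|w\|\leq c$. Suppose
instead that $\lambda(w)\in Y$ and, say, $|w_r|=N>c$.

Let $x\in G$, and choose $v$ with $x\in\lambda(v)+L$ and $|v_r|$ minimal. Since
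$Y$ is symmetric, we may change the sign of $w$ so that $v_rw_r\geq0$. By
\eqref{step},
\[
x\in\lambda(v-w)+Y+L\subseteq\lambda(v-w)+\Lambda_c+L.
\]
If $|v_r|\geq N$, this gives $v'$ with $x\in\lambda(v')+L$ and
$|v'_r|\leq|v_r|-N+c<|v_r|$, against the choice of $v$. Hence $|v_r|<N$. As $x$
was arbitrary,
\[
G=\lambda(\Z^{r-1}\times\{0\})+(\Lambda_N+L).
\]
The set $\Lambda_N+L$ is definable, so this contradicts the minimality of $r$.
\end{proof}

\begin{corollary}\label{domain}
With $\lambda$ as above, there is a definable $H\subseteq G$ such that:
\begin{enumerate}
\item[(i)] each element of $G$ equals $\lambda(v)+h$ for a unique pair
$(v,h)\in\Z^r\times H$;
\item[(ii)] each definable $B\subseteq G$ lies in $\Lambda_c+H$ for some
$c\in\N$.
\end{enumerate}
\end{corollary}

\begin{proof}
The kernel of $\lambda$ is finite, hence trivial. Congruence modulo $\Lambda$
is a definable equivalence relation on $K$, because $\Lambda\cap(K-K)$ is
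finite. By definable choice it has a definable set of representatives $H$, and
(i) follows. For (ii), if $\lambda(v)+h\in B$ with $h\in H$, then $v$ belongs to
the finite set $\lambda^{-1}(B-H)$.
\end{proof}

\section{Covers and convexity}\label{convexity}

\begin{definition}[{\cite[Definition~5.3]{BEM}}]
The \emph{convex hull} $\ch(X)$ of $X\subseteq G$ consists of the $x\in G$ such
that $nx\in\Sigma_nX$ for some $n\geq1$. The group $G$ has \emph{definably
bounded convex hulls} if $\ch(X)$ lies in a definable set whenever $X$ is
definable.
\end{definition}

We can now prove \cite[Theorem~5.6]{BEM} in its unconditional form.

\begin{theorem}\label{main}
Let $G$ be a definably generated connected abelian group in an o-minimal
expansion $M$ of an ordered field. Then all of the following hold, and in
particular they are equivalent.
\begin{enumerate}
\item For each definable $X\subseteq G$ there is a definable $Y\subseteq G$
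with $\Sigma_nX\subseteq nY$ for all $n\in\N$.
\item $G$ covers a definable group.
\item $G$ has definably bounded convex hulls and is divisible.
\end{enumerate}
They also hold in every elementary extension of $M$, and in every elementary
substructure over which $G$ is presented.
\end{theorem}

\begin{proof}
Take $\lambda$ and $H$ satisfying (i) and (ii) of Corollary~\ref{domain}.

\smallskip
\emph{The cover.} Define $\pi\colon G\to H$ by $\pi(\lambda(v)+h)=h$. By (ii),
each definable set is covered by finitely many sets $\lambda(v)+H$, and on each
of these $\pi$ is a translation. So $\pi$ is definable on definable sets, and
$\dim H=\dim G$. The operation $h\oplus h'=\pi(h+h')$ makes $H$ a definable
group isomorphic to $G/\Lambda$, and $\pi$ is a homomorphism onto it. This
proves (2).

\smallskip
\emph{Convex hulls.} Let $X$ be definable and put $D=X-H$. By (ii) there is $c$
with $D+H\subseteq\Lambda_c+H$, and by induction
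$\Sigma_nD+H\subseteq\Lambda_{nc}+H$. Let $x=\lambda(v)+h\in\ch(X)$, say
$nx=a_1+\dots+a_n$ with $n\geq1$ and $a_j\in X$. Then
\[
\lambda(nv)+h=(a_1-h)+\dots+(a_n-h)+h\in\Lambda_{nc}+H.
\]
The uniqueness in (i) gives $\|nv\|\leq nc$. Therefore
$\ch(X)\subseteq\Lambda_c+H$.

\smallskip
\emph{Divisibility.} Let $n\geq1$. Given a definable $B$, choose a definable
$Y\supseteq\ch(B\cup\{0\})$. If $nx\in B$ then $x\in Y$, so $nG\cap B=nY\cap B$
is definable. Thus $nG$ is compatible. By Fact~\ref{torsion}, multiplication by
$n$ in $(H,\oplus)$ has finite fibres, so its image $\pi(nH)$ has dimension
$\dim G$. Hence the definable set $nH\subseteq nG$ has dimension $\dim G$ too,
and it has non-empty interior. The subgroup $nG$ is therefore open, and so also
closed. Since $G$ is connected, $nG=G$. This completes (3).

For (1), take a non-empty definable $Y\supseteq\ch(X)$. The case $n=0$ is
trivial. For $n\geq1$, each element of $\Sigma_nX$ has the form $nx$ by
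divisibility, and then $x\in\ch(X)\subseteq Y$.

\smallskip
\emph{Change of model.} It suffices to check that the hypotheses on
$G=\bigcup_iG_i$ go up and down. This is clear for commutativity. Connectedness
means that each $G_i$ lies in one definably connected component of some $G_j$,
and components are preserved by elementary extensions. Finally, if
$G_j\supseteq\Lambda_1\cup H$, then by (ii) each $G_i$ lies in some
$\Sigma_nG_j$. Each of these inclusions is a first order statement, so $G_j$
generates the group in the other model as well.
\end{proof}

\section{Further consequences}\label{further}

Theorem~\ref{main} answers \cite[Question~8.3(2)]{BEM}. The first part of the
next corollary answers \cite[Question~8.3(1)]{BEM}. The second is the rank
bound of \cite[Corollary~4.4(1)]{BEM}, here obtained without homology.

\begin{corollary}
Let $G$ be a locally definable connected abelian group of dimension $d$. Then
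$G$ is divisible, and each zero-dimensional compatible subgroup $\Gamma$ of $G$
has rank at most $d$.
\end{corollary}

\begin{proof}
As in Corollary~\ref{approx}, any finite subset of $G$ lies in a definable,
symmetric, definably connected neighbourhood $X$ of $0$. The open subgroup
$\bigcup_n\Sigma_nX$ is definably generated and connected, hence divisible by
Theorem~\ref{main}. So $G$ is divisible.

Suppose that $g_1,\dots,g_{d+1}\in\Gamma$ are linearly independent over $\Z$,
and choose $X$ containing them. For $n\geq1$ apply \eqref{relation} to the
elements $a_j=ng_j$, written as $g_j+\dots+g_j$. We obtain an index $i$ and
integers $m_j$ with
\[
ng_i+\sum_{j\neq i}m_jg_j\in\Gamma\cap\Sigma_{2d}X.
\]
By independence, infinitely many distinct elements arise as $n$ varies. But
$\Gamma\cap\Sigma_{2d}X$ is a zero-dimensional definable set, hence finite.
\end{proof}

\end{document}
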